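\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{proposition}[lemma]{{\sc Proposition}}
\newtheorem{theorem}[lemma]{{\sc Theorem}}
\newtheorem{remark}[lemma]{{\sc Remark}}
\numberwithin{equation}{section}
\def\Gn{{\mathfrak n}}
\def\BC{{\mathbb C}}
\def\BF{{\mathbb F}}
\def\BK{{\mathbb K}}
\def\BP{{\mathbb P}}
\def\BQ{{\mathbb Q}}
\def\BZ{{\mathbb Z}}
\def\CB{{\mathcal B}}
\def\CC{{\mathcal C}}
\def\CL{{\mathcal L}}
\def\CN{{\mathcal N}}
\def\CO{{\mathcal O}}
\def\CT{{\mathcal T}}
\def\pr{{\rm pr}}
\def\lrl{\leq_{LR}}

\title[Cells and the geometric filtration]
{An Elementary Comparison of the Cell Filtration and the Geometric
Filtration of the Affine Hecke Algebra of $GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Tanisaki and Xi proved that the filtration of the affine Hecke algebra
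of $GL_n$ by two-sided cells coincides with the filtration of the
equivariant $K$-group of the Steinberg variety by closures of nilpotent
orbits. We give a direct proof, over $\BZ[q^{1/2},q^{-1/2}]$. One
inclusion comes from a K\"unneth formula, and the other from the
leading terms of translations and a count of dimensions. Neither the
classification of simple modules nor the asymptotic Hecke algebra is
used.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $G=GL_n(\BC)$, and let $H$ be the Hecke algebra over
$A=\BZ[q^{1/2},q^{-1/2}]$ of the extended affine Weyl group
$\tilde W_a$ of $G$. By the work of Ginzburg \cite{G} and
Kazhdan-Lusztig \cite{KL2} there is an isomorphism
\[
\Phi:H\to K^{G\times\BC^*}(Z),
\]
where $Z$ is the Steinberg variety. A nilpotent orbit $O$ gives a
two-sided ideal on each side. On the right it is the $K$-group of the
part $Z_{\overline O}$ of $Z$ lying over $\overline O$. On the left it
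is the span $H_{\lrl\CC_O}$ of the Kazhdan-Lusztig basis elements at or
below the two-sided cell $\CC_O$ attached to $O$. Tanisaki and Xi
\cite[Theorem 4.1]{TX} proved that
\begin{equation}\label{eq:TX}
\Phi(H_{\lrl\CC_O})=K^{G\times\BC^*}(Z_{\overline O}).
\end{equation}

Their proof uses star operations and the $a$-function to find a
generator of each cell bimodule. It then compares simple modules, by
means of the classification in \cite{KL2} and Lusztig's results in
\cite{L4}, which rest on character sheaves. Xi \cite{X} proved
\eqref{eq:TX} in all types after tensoring with $\BQ$, and obtained
a second proof over $A$ for $GL_n$. He relies on \cite{KL2, L4} as
well, and also on the structure of the asymptotic Hecke algebra. A
categorical version in all types is deduced by Bezrukavnikov
\cite[Theorem 55]{B} from his equivalence of derived categories.

Here we prove \eqref{eq:TX} directly. Besides standard facts on Hecke
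algebras and $K$-theory we quote two theorems, both of which also
underlie \cite{TX}: the existence of $\Phi$, and the combinatorial
description by Lusztig and Shi of the two-sided cells and their order.
The argument runs as follows. Let $O$ have $r$ Jordan blocks. The group
$K^{G\times\BC^*}(Z_O)$ has the form $E\otimes_RE'$, where $R$ is a
domain of dimension $r$ over $\BQ(q^{1/2})$, and its product is given
by a pairing $E'\times E\to R$. One value of this pairing shows that
the group is generated, up to $A$-torsion, by a single
Kazhdan-Lusztig element. Hence the geometric ideals lie in the cell
ideals. If the inclusions were not all equalities, some cell bimodule
would be a proper quotient of some $E\otimes_RE'$. The pairing is
nondegenerate, so such a quotient has dimension less than $r$. But the
cell contains an $r$-dimensional cone of translations, and this is a
contradiction.

Several ingredients have earlier sources. The use of a parabolic
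element as a generator is taken from \cite{TX}, where it occurs on the
side of cells. The plan of proving one inclusion first and then
descending from the regular orbit is that of \cite{X}, as is the
reduction to a torus. K\"unneth formulas and pairings for Springer
fibers go back to \cite{KL2, L5}, and the product on
$K^{G\times\BC^*}(Z_O)$ is described by other means in
\cite[Appendix B]{TX}. Layers of the form $E\otimes_RE'$ are those of
the affine cellular algebras of Koenig and C.~Xi \cite{KX}. The paving
we use is Spaltenstein's \cite{Sp}. For a detailed study of the relation between
cells and generic induced modules see \cite{CGLP}. What
seems to be new is that Lemma \ref{lem:lead} and a count of dimensions
can replace the representation theory.

Section \ref{sec:Hecke} treats the cell ideals, and Section
\ref{sec:HK} sets up the geometric ideals. The two are compared in
Section \ref{sec:GL}, which ends with the case of $SL_n(\BC)$. The
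general facts on equivariant $K$-theory that we need are listed in
Appendix \ref{sec:K}.

\section{Affine Hecke algebras}\label{sec:Hecke}

Let $B\subset G$ be the lower triangular Borel subgroup and
$P=\bigoplus_{j=1}^n\BZ\varepsilon_j$ the weight lattice. The positive
roots are the $\varepsilon_i-\varepsilon_j$ with $i<j$. Let $W$ be the
Weyl group and $S$ its set of simple reflections. We view
$\tilde W_a=WP$ as the group of permutations $w$ of $\BZ$ with
$w(j+n)=w(j)+n$. The translation by $\lambda=\sum\lambda_j\varepsilon_j$
is $t_\lambda(j)=j+n\lambda_j$, the indices of $\lambda$ being read
modulo $n$. The length $\ell(t_\lambda)$ is additive on dominant
weights.

The algebra $H$ has the standard basis $\{T_w\}$, with
$(T_s+1)(T_s-q)=0$, and the Kazhdan-Lusztig basis
$C_w=\sum_{y\le w}P_{y,w}(q)T_y$ of \cite{KL1}. Thus $C_w-T_w$ is a
combination of $T_y$ with $\ell(y)<\ell(w)$. For $J\subset S$ let
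$W_J$ be the subgroup generated by $J$ and $w_J$ its longest element.
We have $C_{w_J}=\sum_{w\in W_J}T_w$, and we set
\[
\eta_J=\sum_{w\in W_J}q^{\ell(w)}\in A\setminus\{0\}.
\]
Bernstein's elements $\theta_\lambda$ $(\lambda\in P)$ satisfy
$\theta_\lambda\theta_\mu=\theta_{\lambda+\mu}$, and
$\theta_\lambda=q^{-\ell(t_\lambda)/2}T_{t_\lambda}$ for dominant
$\lambda$. For a simple root $\alpha$ with reflection $s$ we have
(\cite[Proposition 3.6]{L3})
\begin{equation}\label{eq:Bern}
\theta_\lambda T_s=T_s\theta_{s\lambda}
+(q-1)\frac{\theta_\lambda-\theta_{s\lambda}}{1-\theta_{-\alpha}}.
\end{equation}

We write $y\lrl w$ if $C_y$ belongs to every two-sided ideal that
contains $C_w$ and is spanned by Kazhdan-Lusztig elements. The
equivalence classes of this preorder are the two-sided cells. A subset
of $\BZ$ on which $w$ is decreasing is called a chain for $w$. Let
$d_k(w)$ be the largest size of a union of $k$ chains whose elements
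are pairwise incongruent modulo $n$, and set
\[
\sigma(w)=(d_1(w),\ d_2(w)-d_1(w),\ d_3(w)-d_2(w),\ \dots).
\]

\begin{theorem}[Lusztig \cite{L2}, Shi \cite{S1, S2}]\label{thm:LS}
The sequence $\sigma(w)$ is a partition of $n$. We have $y\lrl w$ if
and only if $\sigma(y)\ge\sigma(w)$ in the dominance order.
\end{theorem}

The references deal with the non-extended affine Weyl group. The
statement passes to $\tilde W_a$, because multiplication on either side
by the shift $j\mapsto j+1$ permutes the $C_w$ and preserves $\sigma$.

For a partition $\rho$ of $n$ set $\CC_\rho=\sigma^{-1}(\rho)$. In the
nilpotent variety $\CN$ of $\mathfrak{gl}_n(\BC)$ let
\[
O_\rho=\{u\in\CN\mid
\dim\ker u^k=\rho_1+\dots+\rho_k\text{ for all }k\}.
\]
This is the orbit whose Jordan type is the transposed partition
$\rho^*$. Its closure is obtained by replacing $=$ with $\geq$. If
$W_J$ is a Young subgroup with blocks of sizes $\rho_1,\rho_2,\dots$,
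then each chain for $w_J$ lies in a translate of one block, and so
\begin{equation}\label{eq:wJ}
w_J\in\CC_\rho .
\end{equation}
Therefore $\CC_\rho$ is the cell attached to $O_\rho$ in
\cite[Section 4]{TX}.

For a closed $G$-stable subset $V$ of $\CN$ let $I_V$ be the $A$-span
of the $C_w$ with $O_{\sigma(w)}\subset V$. By Theorem \ref{thm:LS} it
is a two-sided ideal, and $I_{\overline O_\rho}=H_{\lrl\CC_\rho}$. The
quotient $H/I_V$ is free over $A$.

The next lemma bounds the size of a cell from below.

\begin{lemma}\label{lem:lead}
Let $\rho$ be a partition of $n$ and set $r=\rho_1$. There are
$\varpi_1,\dots,\varpi_r\in P$ and $w\in\CC_\rho$ such that, for every
nonzero polynomial $f$ over $A$ in $r$ variables, some $C_y$ with
$y\in\CC_\rho$ occurs in
$f(\theta_{\varpi_1},\dots,\theta_{\varpi_r})C_w$.
\end{lemma}

\begin{proof}
Cut $\{1,\dots,n\}$ into consecutive intervals of lengths
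$\rho^*_1,\dots,\rho^*_r$, and let $\varpi_i$ be the sum of the
$\varepsilon_j$ over the first $i$ intervals. Set
$\Xi=\sum_i\BZ_{\ge0}\varpi_i$ and $\delta=\sum_i\varpi_i$.

We first check that $t_\lambda\in\CC_\rho$ for $\lambda\in\delta+\Xi$.
The coordinates of $\lambda$ are constant on each interval and drop
from one interval to the next. If $j<j'$ and
$t_\lambda(j)>t_\lambda(j')$, then $\lambda_j>\lambda_{j'}$. So, modulo
$n$, a chain meets each interval at most once, and
\[
d_k(t_\lambda)\le\sum_i\min(k,\rho_i^*)=\rho_1+\dots+\rho_k .
\]
Equality holds, since the $l$-th elements of the intervals of length at
least $l$ form a chain of size $\rho_l$.

Take $w=t_\delta$. For $\lambda\in\Xi$ the additivity of the length
gives
\[
\theta_\lambda C_w\in q^{-\ell(t_\lambda)/2}C_{t_{\lambda+\delta}}
+\sum_{\ell(y)<\ell(t_{\lambda+\delta})}AC_y .
\]
As the $\varpi_i$ are linearly independent,
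$f(\theta_{\varpi_1},\dots,\theta_{\varpi_r})$ is a nontrivial
combination of $\theta_\lambda$ with $\lambda\in\Xi$. Among the
$\lambda$ which occur choose one with $\ell(t_\lambda)$ maximal. Then
$y=t_{\lambda+\delta}$ has the required property.
\end{proof}

\section{Affine Hecke algebras and equivariant $K$-groups}\label{sec:HK}

Let $\CB=G/B$. For $J\subset S$ let $G_J\supset B$ be the corresponding
parabolic subgroup and $\Gn_J$ the nilradical of its Lie algebra. Set
\[
\Lambda=G\times_B\Gn_\emptyset,\qquad
\Lambda^J=G\times_B\Gn_J,\qquad
X^J=G\times_{G_J}\Gn_J,\qquad
Z=\Lambda\times_\CN\Lambda .
\]
The first three varieties are smooth, and all four are proper over
$\CN$. We have a closed embedding and a fibration with fiber $G_J/B$,
\[
i_J:\Lambda^J\to\Lambda,\qquad p_J:\Lambda^J\to X^J .
\]
Let $\CT_J$ be the relative tangent bundle of $p_J$, and $\kappa_J$ its
relative canonical bundle. For $J=\{s\}$ we write $s$ in place of $J$.

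The group $G\times\BC^*$ acts on these varieties, with $z\in\BC^*$
multiplying nilpotent elements by $z^{-2}$. We abbreviate
$K^{G\times\BC^*}$ to $K$ and identify $q^{1/2}$ with the character
$z$. For a variety $X$ over $\CN$ and a subset $V\subset\CN$, the part
of $X$ over $V$ is denoted by $X_V$. Convolution (see Appendix
\ref{sec:K}) makes $K(Z)$ an $A$-algebra.

\begin{theorem}[Ginzburg \cite{G}, Kazhdan-Lusztig \cite{KL2}]
\label{thm:Phi}
There is an isomorphism of $A$-algebras $\Phi:H\to K(Z)$ with the
following properties.
\begin{itemize}
\item[(i)] $\Phi(\theta_\lambda)$ is the class of the line bundle on
the diagonal $\Lambda\subset Z$ pulled back from the line bundle
$\CL_\lambda$ on $\CB$ associated with $\lambda$.
\item[(ii)] For $s\in S$, $-\Phi(T_s+1)$ is the class of the line
bundle $\pr_1^*\kappa_s$ on $\Lambda^s\times_{X^s}\Lambda^s\subset Z$.
\end{itemize}
\end{theorem}

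This is the normalization of \cite[Theorem 3.1]{TX}, where the bundle
in (ii) is written as a quotient of two canonical bundles. Whether the
fiber of $\CL_\lambda$ at $B$ has weight $\lambda$ or $-\lambda$ depends
on conventions, and will play no part. We identify $H$ with $K(Z)$
by $\Phi$.

Let $V\subset\CN$ be closed and $G$-stable, and set
$U=\CN\setminus V$. Denote by $K_V\subset H$ the image of $K(Z_V)$. By
(K1) of the appendix, $K_V$ is a two-sided ideal and
\[
H/K_V=K(Z_U).
\]
Let $O$ be an orbit which is closed in $U$, so that $V'=V\cup O$ is
closed. Again by (K1), $K_{V'}/K_V$ is the image of $K(Z_O)$ in
$K(Z_U)$.

Both $\Lambda_U$ and $O$ are smooth varieties, proper over $U$. We may
therefore convolve elements of the four groups
\begin{align*}
H/K_V&=K(\Lambda_U\times_U\Lambda_U),& E&=K(\Lambda_U\times_UO),\\
E'&=K(O\times_U\Lambda_U),& R&=K(O\times_UO),
\end{align*}
and we write all these products by juxtaposition. Thus $E$ is an
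$(H,R)$-bimodule, $E'$ is an $(R,H)$-bimodule, and there are products
\[
E'\times E\to R,\qquad E\times E'\to H/K_V,
\]
all of them mutually associative.

Regard $E$ as the $K$-group of $\Lambda_U$ with supports in
$\Lambda_O$. For $J\subset S$ define maps, with supports over $O$
throughout, by
\begin{align*}
\varphi_J&:E\to K(X^J_O),& \varphi_J(m)&=p_{J*}i_J^*m,\\
\psi_J&:K(X^J_O)\to E,& \psi_J(m)&=i_{J*}(\kappa_J\otimes p_J^*m).
\end{align*}
By Theorem \ref{thm:Phi}, Lemma \ref{lem:conv}(ii) and flat base
change, the action of $H$ on $E$ is given by
\begin{equation}\label{eq:action}
\theta_\lambda m=\CL_\lambda\otimes m,\qquad
(T_s+1)m=-\psi_s\varphi_s(m).
\end{equation}

\begin{lemma}\label{lem:para}
For $m\in K(X^J_O)$ we have
\[
\varphi_J\psi_J(m)=(-1)^{\ell(w_J)}\eta_J\,m,\qquad
C_{w_J}\psi_J(m)=\eta_J\,\psi_J(m).
\]
\end{lemma}

\begin{proof}
Set $d=\ell(w_J)=\dim G_J/B$. The conormal bundle of $i_J$ is
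$q\CT_J$. By the Koszul resolution, $i_J^*i_{J*}$ is multiplication by
$\sum_k(-q)^k\bigwedge^k\CT_J$. Now $\bigwedge^k\CT_J\otimes\kappa_J$
is the bundle of relative $(d-k)$-forms. The $G_J$-module
$H^i(G_J/B,\Omega^j)$ vanishes for $i\ne j$. For $i=j$ it is trivial,
of dimension $\beta_j=\sharp\{w\in W_J\mid\ell(w)=j\}$. Since
$\beta_{d-k}=\beta_k$, the projection formula gives
\[
\varphi_J\psi_J(m)=\sum_k(-q)^k(-1)^{d-k}\beta_{d-k}\,m=(-1)^d\eta_J\,m .
\]

Let $s\in J$. The subvariety $\Lambda^J$ of $\Lambda^s$ is the preimage
under $p_s$ of $G\times_{G_s}\Gn_J\subset X^s$. On it, $\kappa_J$ is
the product of $\kappa_s$ and a line bundle pulled back from
$G\times_{G_s}\Gn_J$. Hence $\psi_J(m)=\psi_s(m_1)$ for some
$m_1\in K(X^s_O)$. By \eqref{eq:action} and the first formula for
$\{s\}$,
\[
(T_s+1)\psi_J(m)=-\psi_s\varphi_s\psi_s(m_1)=(1+q)\psi_J(m).
\]
So $T_s$ acts on $\psi_J(m)$ by $q$ for each $s\in J$, and the second
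formula follows.
\end{proof}

\section{Comparison of the two filtrations}\label{sec:GL}

We can now state the theorem. The case $V=\overline O$ is
\eqref{eq:TX}.

\begin{theorem}\label{thm:main}
For every closed $G$-stable subset $V$ of $\CN$ we have $K_V=I_V$, and
the map $K(Z_V)\to K(Z)$ is injective.
\end{theorem}

The proof rests on three propositions about a single orbit. Keep
$V,U,O,V'$ as in Section \ref{sec:HK}, with $O=O_\rho$ and $r=\rho_1$.

Fix $e\in O$ and a Jordan basis $v_{i,k}$
$(1\le i\le r,\ 1\le k\le\rho^*_i)$ of $\BC^n$, with
$ev_{i,k}=v_{i,k-1}$ and $v_{i,0}=0$. Let $\CB_e\subset\CB$ be the
fiber of $\Lambda$ over $e$. The stabilizer of $e$ in $G\times\BC^*$
has a Levi factor $L$ which is the product of $\BC^*$ and general
linear groups, one for each size of Jordan block. It has a maximal
torus $D$ with representation ring
\[
R^D=A[\zeta_1^{\pm1},\dots,\zeta_r^{\pm1}],
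\]
acting on $v_{i,k}$ by the character $\zeta_iq^{-k}$. By (K2) we have
$R=R^L$, the ring $R^D$ is free of finite rank over $R$, and
\begin{equation}\label{eq:torus}
\begin{split}
E\otimes_RR^D&=K^D(\CB_e)=R^D\otimes_RE',\\
K(Z_O)\otimes_RR^D&=K^D(\CB_e\times\CB_e).
\end{split}
\end{equation}
Let $\BK$ be the fraction field of $R^D$. Set $E_\BK=E\otimes_R\BK$ and
$E'_\BK=\BK\otimes_RE'$.

The $v_{i,k}$ have distinct weights, so the flags fixed by $D$
correspond to the orderings of this basis. Such a flag lies in $\CB_e$
exactly when $v_{i,k-1}$ precedes $v_{i,k}$ for all $i$ and $k>1$. We
call these orderings shuffles. For a shuffle $x$ let $\chi_x(\lambda)$
be the character of $D$ on the fiber of $\CL_\lambda$ at $x$. The
homomorphism $\chi_x$ records the weights of the $v_{i,k}$ in the order
$x$, so different shuffles give different $\chi_x$.

\begin{proposition}\label{prop:Kun}
\begin{itemize}
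\item[]
\item[(i)] $E$ is finitely generated over $R$. The space $E_\BK$ is a
direct sum of lines indexed by the shuffles, and $\theta_\lambda$ acts
on the line of $x$ by $\chi_x(\lambda)$.
\item[(ii)] The external product $E\otimes_RE'\to K(Z_O)$ is bijective,
and the map $E\otimes_RE'\to E_\BK\otimes_\BK E'_\BK$ is injective.
\end{itemize}
\end{proposition}

\begin{proof}
We show that $\CB_e$ is paved, in the sense of (K3), by representations
of $D$. We use induction on $n$, allowing any torus which rescales $e$
and acts diagonally on a Jordan basis. Send a flag in $\CB_e$ to its
line, which lies in $\ker e$. The space $\BP(\ker e)$ is paved by
\[
\Pi_i=\Bigl\{\BC\bigl(v_{i,1}+\sum_{j<i}c_jv_{j,1}\bigr)\Bigm|
c\in\BC^{i-1}\Bigr\}\qquad(1\le i\le r).
\]
For $j<i$ we have $\rho^*_j\ge\rho^*_i$. Let $\phi_j$ be the
endomorphism sending $v_{i,k}$ to $v_{j,k}$ for all $k$ and killing the
other basis vectors. It commutes with $e$ and is a weight vector for
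the torus. Let $\bar e$ be the endomorphism induced by $e$ on
$\BC^n/\BC v_{i,1}$. The flags in $\CB_e$ with line $\BC v_{i,1}$ form
$\CB_{\bar e}$, and
\[
(c,x)\mapsto\Bigl(1+\sum_{j<i}c_j\phi_j\Bigr)x
\]
is an equivariant isomorphism from $\BC^{i-1}\times\CB_{\bar e}$ onto
the preimage of $\Pi_i$, the action on $\BC^{i-1}$ being linear. This
completes the induction.

As $D$ has finitely many fixed points in $\CB_e$, each piece of the
paving contains exactly one, its origin. By (K3), $K^D(\CB_e)$ has a
basis indexed by the shuffles, in which the $\theta_\lambda$ are
triangular with diagonal entries $\chi_x(\lambda)$. The $\chi_x$ are
distinct, so (i) follows from \eqref{eq:torus}. Applying (K3) to the
product paving, we see that $K^D(\CB_e\times\CB_e)$ is free, with the
external products of these basis elements as a basis. Hence both
assertions of (ii) hold after the faithfully flat extension
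$R\subset R^D$, and so they hold over $R$.
\end{proof}

By Lemma \ref{lem:conv}(i), the composite
$E\otimes_RE'\to K(Z_O)\to K(Z_U)$ sends $m\otimes m'$ to $mm'$.
Consequently
\begin{equation}\label{eq:span}
K_{V'}/K_V\text{ is spanned by the products }mm'
\quad(m\in E,\ m'\in E').
\end{equation}

Choose $J\subset S$ so that $G_J$ is the stabilizer of a flag whose
terms have dimensions $\rho_1+\dots+\rho_k$. Then $w_J\in\CC_\rho$ by
\eqref{eq:wJ}.

\begin{proposition}\label{prop:gen}
There are $a\in E'$ and $b\in E$ such that $ab=\pm\eta_J$ and
$C_{w_J}b=\eta_Jb$.
\end{proposition}

\begin{proof}
A point of $X^J$ is a pair $(u,F_\bullet)$ with
$\dim F_k=\rho_1+\dots+\rho_k$ and $uF_k\subset F_{k-1}$, where $F_0=0$. Since
$F_k\subset\ker u^k$, we have $u\in\overline O\subset V'$. If $u\in O$,
then $F_k=\ker u^k$ is the unique solution. Thus $X^J_U$ maps
isomorphically onto $O$, and $K(X^J_O)=R$.

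Let $a$ be the class of the structure sheaf of $\Lambda^J_U$, embedded
in $O\times_U\Lambda_U$ by $(p_J,i_J)$, and let $b=\psi_J(1)$. By Lemma
\ref{lem:conv}(ii) we have $ab=\varphi_J(b)$. Now apply Lemma
\ref{lem:para}.
\end{proof}

\begin{proposition}\label{prop:nondeg}
The pairing $E'_\BK\times E_\BK\to\BK$ is perfect.
\end{proposition}

\begin{proof}
The two spaces have the same dimension by \eqref{eq:torus}. The kernel
of the pairing in $E_\BK$ is stable under $H$ by associativity, and it
does not contain $b$. So it suffices to show that $E_\BK$ is a simple
module over $\BK\otimes_AH$. This is the usual argument with
intertwining operators.

A nonzero submodule contains the line of some shuffle $x$. Let $m$ span
this line. Interchange two adjacent vectors of $x$ from different
Jordan blocks, say the $i$-th and the $j$-th. We obtain a shuffle $x'$
with $\chi_{x'}=\chi_x\circ s$ for a simple reflection $s=s_\alpha$,
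and $\chi_x(\alpha)$ is $(\zeta_i/\zeta_j)^{\pm1}$ times a power of
$q$. Set
\[
c=\frac{q-1}{1-\chi_x(-\alpha)}\in\BK,\qquad m_1=(T_s-c)m .
\]
By \eqref{eq:Bern} we have
$\theta_\lambda m_1=\chi_x(s\lambda)m_1$ for all $\lambda$. Moreover
$m_1\ne0$, because $c$ is neither $q$ nor $-1$. Hence the submodule
contains the line of $x'$. Any two shuffles are linked by such
interchanges, so the submodule is all of $E_\BK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first prove $K_V\subset I_V$ by ascending induction, starting from
$V=\emptyset$. Every nonempty closed $G$-stable set has the form
$V'=V\cup O$ considered above. Assume $K_V\subset I_V$. For $m\in E$
and $m'\in E'$, Proposition \ref{prop:gen} gives
\[
\pm\eta_J^2\,mm'=m\,(a\,C_{w_J}b)\,m'=(ma)\,C_{w_J}\,(bm')
\]
in $H/K_V$. By \eqref{eq:span} and $w_J\in\CC_\rho$ we obtain
\[
\eta_J^2K_{V'}\subset HC_{w_J}H+K_V\subset I_{V'} .
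\]
Since $H/I_{V'}$ is free over $A$, it follows that
$K_{V'}\subset I_{V'}$.

Next we prove equality by descending induction, starting from
$K_\CN=H=I_\CN$. Given $V\ne\CN$, choose an orbit $O$ closed in $U$,
and assume $K_{V'}=I_{V'}$. We claim:
\begin{equation}\label{eq:claim}
\text{if $\xi\in K(Z_O)$ has its image $h$ in $I_V/K_V$, then $\xi=0$.}
\end{equation}
As $I_V\subset I_{V'}=K_{V'}$, every element of $I_V/K_V$ is the image
of some $\xi$. So the claim implies $I_V=K_V$.

Suppose $\xi\neq0$, and write $\xi=\sum_km_k\otimes m'_k$ in
$E\otimes_RE'$. By Propositions \ref{prop:Kun}(ii) and
\ref{prop:nondeg} there are $a_1\in E'$ and $b_1\in E$ such that
\[
g=a_1hb_1=\sum_k(a_1m_k)(m'_kb_1)
\]
is a nonzero element of $R$. Since $I_V$ is an ideal,
\begin{equation}\label{eq:g}
mgm'=(ma_1)\,h\,(b_1m')\in I_V/K_V\qquad(m\in E,\ m'\in E').
\end{equation}

Let $\BF=\BQ(q^{1/2})$. The ring $\BF\otimes_AR$ is a finitely
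generated domain of dimension $r$ over $\BF$, so
$\bar R=\BF\otimes_A(R/gR)$ is zero or has dimension less than $r$.
Take $\varpi_1,\dots,\varpi_r$ as in Lemma \ref{lem:lead}. The
$\theta_{\varpi_i}$ are commuting endomorphisms of the finitely
generated $\bar R$-module $\BF\otimes_A(E/Eg)$. The $\bar R$-algebra
they generate is finite over $\bar R$, so it cannot contain $r$
elements algebraically independent over $\BF$. Hence the
$\theta_{\varpi_i}$ satisfy a nontrivial polynomial relation on this
module. Clearing denominators, and using that $E$ is finitely generated
over $R$, we find a nonzero polynomial $f$ over $A$ such that
\[
f(\theta_{\varpi_1},\dots,\theta_{\varpi_r})E\subset Eg .
\]
By \eqref{eq:span} and \eqref{eq:g}, left multiplication by
$f(\theta_{\varpi_1},\dots,\theta_{\varpi_r})$ maps $K_{V'}=I_{V'}$
into $I_V$. This contradicts Lemma \ref{lem:lead}, because $C_y$ lies
in $I_{V'}$ and occurs in no element of $I_V$ when $y\in\CC_\rho$. Thus
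\eqref{eq:claim} holds, and $K_V=I_V$ for all $V$.

Finally, \eqref{eq:claim} now holds for every pair $V\subset V'$ as
above, so $K(Z_O)\to K(Z_U)$ is injective. An element of $K(Z_{V'})$
which vanishes in $K(Z)$ therefore restricts to zero on $Z_O$, and
comes from $K(Z_V)$ by (K1). The injectivity of $K(Z_{V'})\to K(Z)$
follows by ascending induction.
\end{proof}

\begin{remark}
{\rm The equality of the two ideals for $SL_n(\BC)$ is a consequence.
Its Hecke algebra is $H/(\theta_{\varepsilon_1+\dots+\varepsilon_n}-1)$,
and the quotient map sends each $C_w$ to a Kazhdan-Lusztig element and
each cell ideal onto the corresponding cell ideal. For any
$G\times\BC^*$-variety $Y$ the restriction
$K(Y)\to K^{SL_n\times\BC^*}(Y)$ is surjective. Indeed, by (K2) and the
Thom isomorphism it is the restriction
$K(Y\times\BC)\to K(Y\times\BC^*)$, where $G$ acts on $\BC$ by the
determinant. Restriction commutes with direct images and with $\Phi$,
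so it remains to apply it to $K_V=I_V$.}
\end{remark}

\appendix
\section{Equivariant $K$-theory}\label{sec:K}

All varieties are quasi-projective. The $K$-groups are those of
equivariant coherent sheaves, and direct images, inverse images and
tensor products are derived. The $K$-group of a closed subvariety is
identified with the $K$-group of the ambient variety with supports in
it. Along with flat base change and the projection formula we use the
following facts from \cite[Chapter 5]{CG}.

\begin{itemize}
\item[(K1)] For a closed stable subvariety $Y'$ of $Y$, the sequence
$K(Y')\to K(Y)\to K(Y\setminus Y')\to0$ is exact.

\item[(K2)] For a closed subgroup $M$ of a linear algebraic group
$\Gamma$ we have $K^\Gamma(\Gamma\times_MY)=K^M(Y)$, and this group does
not change when $M$ is replaced by a Levi factor. Let $L$ be a product
of general linear groups, with maximal torus $D$ and flag variety
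$\CB_L$. Then $K^D(Y)=K^L(Y\times\CB_L)$ for an $L$-variety $Y$. By the
projective bundle theorem, $R^D$ is thus free of finite rank over
$R^L$, and $K^D(Y)=K^L(Y)\otimes_{R^L}R^D$.

\item[(K3)] Let a torus $D$ act on $Y$. Suppose $Y$ is paved by
representations, that is, it has a finite filtration by closed stable
subvarieties whose successive differences $Y_i$ are isomorphic to
representations of $D$. Then the classes $[\CO_{\overline Y_i}]$ form a
basis of $K^D(Y)$ over $R^D$ (\cite[Lemma 5.5.1]{CG}). In this basis,
tensoring with an equivariant line bundle is triangular, and the
diagonal entries are the characters of its fibers at the origins of the
$Y_i$.
\end{itemize}

Let $U\subset\CN$ be open and $G$-stable, and let $X_1,X_2,X_3$ be
smooth $G\times\BC^*$-varieties with proper equivariant maps to $U$.
With $p_{ij}$ the projections of $X_1\times X_2\times X_3$, convolution
is the map
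\begin{gather*}
K(X_1\times_UX_2)\times K(X_2\times_UX_3)\to K(X_1\times_UX_3),\\
(h,m)\mapsto hm=p_{13*}(p_{12}^*h\otimes p_{23}^*m).
\end{gather*}
It is $A$-bilinear and associative, and it commutes with restriction to
smaller open sets (\cite[5.2.20]{CG}). We need it explicitly when one
of the varieties is an orbit $O$ which is closed in $U$.

\begin{lemma}\label{lem:conv}
\begin{itemize}
\item[]
\item[(i)] Let $X_2=O$. Then $hm$ is the direct image of the class on
$(X_1)_O\times_O(X_3)_O$ which corresponds under {\rm(K2)} to the
external product of the fibers of $h$ and $m$ over a point of $O$.
\item[(ii)] Let $X_3=O$, and regard $K(X_i\times_UO)$ as the $K$-group
of $X_i$ with supports over $O$. If $h$ is the class of a line bundle
$\CL$ on a smooth closed subvariety $Y$ of $X_1\times_UX_2$, with
projections $f_i:Y\to X_i$, then $hm=f_{1*}(\CL\otimes f_2^*m)$.
\end{itemize}
\end{lemma}

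\begin{proof}
(i) An equivariant coherent sheaf on a variety over $O$ is flat over
$O$, by generic flatness and homogeneity. So for classes of sheaves,
$p_{12}^*h\otimes p_{23}^*m$ is the ordinary external product over $O$,
with no higher Tor. The map $p_{13}$ is a closed embedding on its
support.

(ii) The identification is the direct image along $X_i\times O\to X_i$.
Integrating over the factor $O$ first, we obtain
$hm=\pr_{1*}(h\otimes\pr_2^*m)$ on $X_1\times X_2$. The projection
formula for $Y\to X_1\times X_2$ gives the result.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B}
Bezrukavnikov, R.: On two geometric realizations of an affine Hecke
algebra, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{123} (2016),
1--67.
\bibitem{CGLP}
Chapelier-Laget, N., Guilhot, J., Little, E., Parkinson, J.: The
asymptotic Plancherel formula and Lusztig's asymptotic algebra for
$\tilde{\sf A}_n$, arXiv:2406.07004.
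\bibitem{CG}
Chriss, N., Ginzburg, V.: Representation theory and complex geometry,
Birkh\"auser, Boston, 1997.
\bibitem{G}
Ginzburg, V.: Lagrangian construction of representations of Hecke
algebras, Adv. in Math. \textbf{63} (1987), 100--112.
\bibitem{KL1}
Kazhdan, D., Lusztig, G.: Representations of Coxeter groups and Hecke
algebras, Invent. Math. \textbf{53} (1979), 165--184.
\bibitem{KL2}
Kazhdan, D., Lusztig, G.: Proof of the Deligne-Langlands conjecture for
Hecke algebras, Invent. Math. \textbf{87} (1987), 153--215.
\bibitem{KX}
Koenig, S., Xi, C.: Affine cellular algebras, Adv. Math. \textbf{229}
(2012), 139--182.
\bibitem{L2}
Lusztig, G.: The two-sided cells of the affine Weyl group of type
$\tilde A_n$, in Infinite-dimensional groups with applications, Math.
Sci. Res. Inst. Publ. \textbf{4}, Springer, 1985, 275--283.
\bibitem{L3}
Lusztig, G.: Affine Hecke algebras and their graded version, J. Amer.
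Math. Soc. \textbf{2} (1989), 599--635.
\bibitem{L4}
Lusztig, G.: Cells in affine Weyl groups, IV, J. Fac. Sci. Univ. Tokyo
Sect. IA Math. \textbf{36} (1989), 297--328.
\bibitem{L5}
Lusztig, G.: Bases in equivariant $K$-theory, II, Represent. Theory
\textbf{3} (1999), 281--353.
\bibitem{S1}
Shi, J.-Y.: The Kazhdan-Lusztig cells in certain affine Weyl groups,
Lecture Notes in Math. \textbf{1179}, Springer, 1986.
\bibitem{S2}
Shi, J.-Y.: The partial order on two-sided cells of certain affine Weyl
groups, J. Algebra \textbf{179} (1996), 607--621.
\bibitem{Sp}
Spaltenstein, N.: The fixed point set of a unipotent transformation on
the flag manifold, Indag. Math. \textbf{38} (1976), 452--456.
\bibitem{TX}
Tanisaki, T., Xi, N.: Kazhdan-Lusztig basis and a geometric filtration
of an affine Hecke algebra, Nagoya Math. J. \textbf{182} (2006),
285--311. Numbering follows arXiv:math/0411304.
\bibitem{X}
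Xi, N.: Kazhdan-Lusztig basis and a geometric filtration of an affine
Hecke algebra, II, J. Eur. Math. Soc. \textbf{13} (2011), 207--217;
arXiv:0801.0472.
\end{thebibliography}

\end{document}
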